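# Transverse homoclinic and collision orbits at $L_4$ in the equal mass restricted three body problem, without computer assistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar circular restricted three body problem with equal masses, at the Jacobi constant of the triangular libration points. We prove that there are infinitely many transverse orbits homoclinic to $L_4$, and infinitely many joining $L_4$ to ejection or collision. This reproves and strengthens two of the five main theorems of Capiński, Kepley and Mireles James, whose proofs are computer assisted. In Thiele–Burrau coordinates the potential is a sum of two squares, which yields a Lyapunov function and reduces existence to shooting in one variable. Transversality then follows from analyticity.

## 1. Introduction

In a rotating frame, the planar circular restricted three body problem (PCRTBP) with mass ratio $\mu=1/2$ is

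$$\ddot x=2\dot y+\Omega_x,\qquad \ddot y=-2\dot x+\Omega_y,\qquad \Omega=\frac12\sum_{i=1,2}\Big(\frac{r_i^2}{2}+\frac1{r_i}\Big).$$

Here $r_1,r_2$ are the distances to the primaries $m_1=(\frac12,0)$ and $m_2=(-\frac12,0)$. The Jacobi constant $C=2\Omega-\dot x^2-\dot y^2$ equals $3$ at the saddle-foci $L_{4,5}=(0,\pm\frac{\sqrt3}2)$. We consider two questions in this energy level.

- **Q1:** *Can an orbit join $L_4$ to a primary?*
- **Q2:** *Does $L_4$ have transverse homoclinic orbits?*

Capiński, Kepley and Mireles James [4] answered both by validated numerics. We answer them by hand. Write $E_i$ and $K_i$ for the ejection and collision manifolds of $m_i$.

**Theorem 1.** *Let $\mu=1/2$ and $C=3$. Each of the surfaces $W^u(L_4)$, $W^u(L_5)$, $E_1$, $E_2$ meets each of $W^s(L_4)$, $W^s(L_5)$, $K_1$, $K_2$ along infinitely many orbits, transversally in the energy level. These orbits have no collisions except at their ends.*

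**Corollary 2** ([4, Theorem 2]). *There are transverse ejection-to-$L_4$ and $L_4$-to-collision orbits, for either primary. The same holds for $L_5$.*

**Corollary 3** ([4, Theorem 3]). *There are at least three, and in fact infinitely many, transverse orbits homoclinic to $L_4$. The same holds for $L_5$.*

As in [4], Devaney's theorem [7] then gives a chaotic subsystem near each of these homoclinic orbits.

**Remark 4 (Scope).** This paper falls short of reproving all of [4]. It proves Theorems 2 and 3 of that work as stated in its introduction, together with the transversality asserted in their precise versions. It does not give the numerical enclosures of particular orbits in [4, Section 7]. It does not prove Theorems 1, 4 or 5 of [4], which concern other parameter values.

**Remark 5 (Primary-to-primary orbits).** The pairs $(E_1,K_2)$ and $(E_2,K_1)$ give transverse ejection-collision orbits in both directions, and these persist for $(\mu,C)$ near $(1/2,3)$. This is the conclusion of [4, Theorem 1], but not at its parameters $(1/4,3.2)$.

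After a short review of the literature, Section 2 shows how topological crossings produce transverse orbits. Section 3 sets up the shooting argument. Sections 4 and 5 each construct one crossing, and Section 6 proves Theorem 1. Two elementary estimates are left to the appendices. All decimal constants are rounded values of elementary expressions.

### 1.1. Numerical and computer assisted work

Orbits asymptotic to $L_4$ were computed by Strömgren's school [14, 15]. To our knowledge, [4] contains the only earlier proofs of Corollaries 2 and 3. They combine a validated twelfth order expansion of the invariant manifolds, validated integration of the flow and its variational equations, and a Newton–Krawczyk argument. Arioli and Mireles James [1] later continued ejection-collision orbits in the parameters, also with computer assistance.

### 1.2. Geometric methods

Our coordinates are classical [15, Chapter 3]. Liu and Salomão [9] recently used them for equal masses, at energies up to slightly above the first critical value. The shooting follows Birkhoff [2], Ważewski [16] and Conley [6], and the angle variable blows up $L_4$ in the spirit of McGehee [10].

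The passage near a saddle-focus was analyzed by Devaney [7] and Lerman [8]. The idea that a crossing of analytic manifolds can replace transversality appears in Churchill and Rod [5]. Buffoni and Séré [3] give a variational counterpart for saddle-foci. For perturbative results on ejection-collision orbits see Llibre [13].

**Remark 6 (What is new here).** Section 2 adapts known ideas. We have not found in the literature the reduced equation (3), the inequality (4), or the resulting trapping region. These replace the validated computations.

## 2. Problem setup

Consider a real analytic Hamiltonian system with two degrees of freedom, on the energy level of an equilibrium $L$ with eigenvalues $\pm\alpha\pm i\beta$, where $\alpha\beta\neq0$.

**Definition 7.** An analytic arc in the energy level, nowhere tangent to the flow, *crosses* $W^s(L)$ at $z$ if it passes at $z$ from one side of $W^s(L)$ to the other. Tangency is allowed. A surface crosses $W^s(L)$ if it contains such an arc. The same terms apply to $W^u(L)$.

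We use the following theorem of Moser [11] and Rüssmann [12]. *Near $L$ there are real analytic symplectic coordinates $(\xi,\eta)\in\mathbb C^2$ in which the Hamiltonian is an analytic function $h(I_1,I_2)=\alpha I_1+\beta I_2+\cdots$ of $I_1+iI_2=\bar\xi\eta$.* We may take $\alpha>0$. With $h_j=\partial h/\partial I_j$, the $I_j$ are conserved and

$$\dot\xi=(h_1+ih_2)\xi,\qquad \dot\eta=(-h_1+ih_2)\eta .$$

**Lemma 8.** *Suppose $\gamma_1$ crosses $W^s(L)$ at $z_1$ and $\gamma_2$ crosses $W^u(L)$ at $z_2$. Then infinitely many orbits run from $\gamma_1$ to $\gamma_2$, and the surfaces swept out by the two arcs are transverse along them. These orbits accumulate on the forward orbit of $z_1$ and the backward orbit of $z_2$.*

**Proof.** On $h=0$ put $r=I_2$. Then $\bar\xi\eta=r\zeta(r)$, with $\zeta$ analytic and $\zeta(0)\ne0$. For small $\delta$, use the coordinates $(r,\arg\eta)$ on the section $|\eta|=\delta$ and $(r,\arg\xi)$ on the section $|\xi|=\delta$. The curves $r=0$ are the traces of $W^s(L)$ and $W^u(L)$. For small $r>0$, the passage from the first section to the second preserves $r$ and adds to the angle

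$$\Delta(r)=-\arg\zeta+\frac{h_2}{h_1}\log\frac{\delta^2}{r|\zeta|}.$$

Hence $r\Delta'(r)\to-\beta/\alpha$ as $r\to0$.

Carry $\gamma_1$ and $\gamma_2$ to these sections by the flow. Along each arc $r$ is analytic and changes sign. So for small $r>0$ the angle on $\gamma_j$ is a function $f_j(r)$, analytic in some root $r^{1/k}$, and $rf_j'(r)\to0$.

It follows that $g=f_1+\Delta-f_2$ satisfies $rg'(r)\to-\beta/\alpha\neq0$. Thus $g$ takes values in $2\pi\mathbb Z$ at a sequence of points $r\to0$, with $g'\ne0$. These points are transverse intersections. ∎

## 3. Regularization and a trapping region

### 3.1. The reduced equations

Put

$$x+iy=\tfrac12\sin w,\qquad w=u+iv,\qquad c=\cosh v,\qquad dt=r_1r_2\,ds .$$

Then $r_{1,2}=\frac12(c\mp\sin u)$. The half strip $|u|\le\frac\pi2$, $v\ge0$ covers the upper half plane, and its corners are the primaries. The point $L_4$ becomes $(0,v_*)$, where $\cosh v_*=2$. For $C=3$,

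$$r_1r_2(2\Omega-3)=c+\tfrac1{16}(c^2-\sin^2u)(c^2+\sin^2u-12)=Y^2+Z^2,$$

where

$$Y(u)=\tfrac14\sin u\sqrt{12-\sin^2u},\qquad Z(v)=\tfrac14(c-2)\sqrt{c^2+4c}.$$

Write $w'=p+iq$ for $dw/ds$, and let

$$b_1=\tfrac12\cos^2u,\qquad b_2=\tfrac12\sinh^2v,\qquad B=b_1+b_2=2r_1r_2 .$$

The regularized equations [15, Chapter 3] are

$$p'=Bq+YY_u,\qquad q'=-Bp+ZZ_v,\qquad p^2+q^2=Y^2+Z^2. \tag{1}$$

The last relation lets us write $w'=-e^{i\theta}(Y+iZ)$, that is,

$$p=Z\sin\theta-Y\cos\theta,\qquad q=-Z\cos\theta-Y\sin\theta. \tag{2}$$

Differentiating and using (1) gives

$$i(\theta'+B)w'=Y_u(Y+e^{i\theta}p)+iZ_v(Z+e^{i\theta}q).$$

By (2), $Y+e^{i\theta}p$ and $i(Z+e^{i\theta}q)$ both equal $iw'\sin\theta$. Hence

$$\theta'=(Y_u+Z_v)\sin\theta-B. \tag{3}$$

Equations (2) and (3) define an analytic flow in $(u,v,\theta)$. It has an equilibrium $O=(0,v_*,\theta_0)$, with $\sin\theta_0=4/(3+\sqrt3)$ and $0<\theta_0<\frac\pi2$. The unstable manifold of $O$ lies along the $\theta$-axis. Its stable manifold is a surface of orbits spiralling into $L_4$, and so represents $W^s(L_4)$.

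### 3.2. A Lyapunov function

We have

$$Y_u=\frac{(6-\sin^2u)\cos u}{2\sqrt{12-\sin^2u}},\qquad Z_v=\frac{(c^2+2c-2)\sinh v}{2\sqrt{c^2+4c}},$$

and the identity $(c^2+2c-2)^2=(c^2-1)(c^2+4c)+(c-2)^2$. So on the half strip

$$Y_u-b_1\ge\tfrac14\cos u,\qquad 0\le Z_v-b_2\le\frac{(c-2)^2}{4c(c+4)}. \tag{4}$$

In particular, the open set

$$G=\{|u|<\tfrac\pi2,\ v>-v_*,\ 0<B<Y_u+Z_v\}$$

contains every point with $|u|<\frac\pi2$ and $v\ge0$.

Call $0\le\theta\le\frac\pi2$ the *slab*. Over $G$, equation (3) gives $\theta'<0$ at $\theta=0$ and $\theta'>0$ at $\theta=\frac\pi2$. An orbit that touches a face of the slab therefore leaves it. Inside the slab, the function

$$V=\int_0^uY+\int_{v_*}^vZ\qquad\text{satisfies}\qquad V'=-(Y^2+Z^2)\cos\theta\le0 .$$

By LaSalle's principle, an orbit that stays in the slab over a compact subset of $G$ tends to $O$.

We call an orbit starting in the slab

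- *low*, if $\theta$ becomes negative before reaching $\frac\pi2$;
- *high*, if $\theta$ exceeds $\frac\pi2$ before reaching $0$;
- *trapped*, if it keeps $0<\theta<\frac\pi2$ and tends to $O$.

Let $D=\{|u|\le\frac\pi2,\ v\ge-v_*,\ V\le0.74\}$. Define $\theta_1\in(0,\frac\pi2)$ by $\sin\theta_1=\frac{29}{30}$, so that $\cos\theta_1=0.256038\ldots$

**Lemma 9.** *The set $D$ is a compact subset of $G$, and $B<\frac{29}{30}(Y_u+Z_v)$ on $D$. It contains the segment $u=0$, $v\ge-0.21$, $c\le3.9$.*

The proof is in Appendix A. An orbit cannot leave $D$ while it is in the slab, so we obtain:

> **(T)** An orbit that reaches $D$ within the slab is low, high or trapped. If it has $\theta\ge\theta_1$ at some point over $D$, it is high.

### 3.3. Shooting

**Lemma 10.** *Let an analytic arc in the slab be nowhere tangent to the flow. Suppose all its orbits are low, high or trapped, with one endpoint low and the other high. Then the arc crosses $W^s(L_4)$ at a trapped point.*

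**Proof.** Being low and being high are open conditions, so the trapped parameters form a nonempty closed set.

Near a trapped parameter, flow for a long fixed time into a neighbourhood of $O$. There the stable manifold is $\{f=0\}$, with $f$ analytic and $df\neq0$. Orbits with $f=0$ are trapped. The others leave along the $\theta$-axis, so they are high for one sign of $f$ and low for the other.

The trapped set is thus locally the zero set of an analytic function. It is not the whole arc, so it is finite. One of its points has low neighbours on one side and high neighbours on the other, and $f$ changes sign there. ∎

## 4. A connection from ejection to $L_4$

**Proposition 11.** *$E_1$ crosses $W^s(L_4)$ along an orbit that stays in $|u|<\frac\pi2$ after ejection.*

**Proof.** Start at $m_1=(\frac\pi2,0)$ with velocity

$$(p,q)=(-\sqrt{1-\lambda^2},\lambda),\qquad -\tfrac15\le\lambda\le\tfrac{\sqrt5}4 .$$

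This arc lies in the slab. The endpoint $\lambda=\sqrt5/4$ has $\theta=0$ and is low.

Put $a=\frac\pi2-u$ and $P=-p$. While an orbit is in the slab and $a<\frac\pi2$, equation (2) gives $v\le v_*$, $P>0$ and $q\ge-Y$. With $A(a)=\frac a4-\frac18\sin2a$, so that $A'=b_1$, we have

$$\frac{dv}{da}=\frac qP,\qquad \frac{d}{da}(q-A)=b_2+\frac{ZZ_v}{P}. \tag{5}$$

We claim that

$$q\ge\min(0,\,A-\tfrac15). \tag{6}$$

The derivative of $q-A$ is nonnegative when $v\le0$. This proves (6) on an interval with $q<0$ that begins at $a=0$.

If $v\ge0$ and $q\le0$, then $P\ge|Z|$, and (4) bounds that derivative below by $-\frac1{20}$. Any other interval with $q<0$ therefore begins where $b_1\le\frac1{20}$, and hence where $A<0.01$. On it $q\ge A-0.01-\frac{\pi}{40}$. This proves (6).

From (5) and (6), Appendix B derives two facts:

1. $v\ge-\min(a/3,\,0.21)$ for $0\le a\le\frac\pi2$;
2. the orbit with $\lambda=-\frac15$ is high.

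For $-\frac14\le v\le0$ we have $b_2+|Z_v|\le0.4|v|$, while $Y_u-b_1\ge\frac14\sin a\ge a/(2\pi)$. By fact 1, the orbits therefore lie over $G$ after ejection. Those that reach $u=0$ within the slab do so over $D$. By (T) and LaSalle's principle, every orbit is low, high or trapped. Lemma 10 now applies. ∎

## 5. A symmetric connection from $L_5$ to $L_4$

The PCRTBP has the time reversing symmetry $S(x,\dot x,y,\dot y)=(x,-\dot x,-y,\dot y)$, which exchanges $L_4$ and $L_5$.

Let $\Sigma$ be the part of the slab over $u=-\frac\pi2$, $v\ge v_*$. It lies over the $x$-axis, to the left of $m_2$. In the coordinates $(v,q)$ on this section, $S$ acts by $(v,q)\mapsto(v,-q)$.

While an orbit from $\Sigma$ is in the slab, it moves to the right through the quadrant $u\le0$, $v\ge v_*$, until it meets the half line $H=\{u=0,\ v>v_*\}$.

**Proposition 12.** *$W^u(L_5)$ crosses $W^s(L_4)$ along an orbit without collisions.*

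**Proof.** *Step 1: a barrier.* In the quadrant, (4) and $p\le\sqrt{Y^2+Z^2}$ give

$$\frac{dq}{du}=-B+\frac{ZZ_v}p\ \ge\ -b_1-b_2\Big(1-\frac Zp\Big)\ \ge\ -b_1-\frac{b_2}{2Z^2}\,Y^2 .$$

The factor

$$\frac{b_2}{2Z^2}=\frac{4(c^2-1)}{c(c+4)(c-2)^2}$$

decreases with $c$ and is below $0.5111$ at $c=3.9$. Put

$$Q(u)=\int_{-\pi/2}^u(b_1+0.5111\,Y^2),\qquad Q(0)=\frac\pi8+0.5111\cdot\frac{45\pi}{256}<0.675 .$$

Then $q+Q$ is nondecreasing while $c\ge3.9$. This has three consequences.

- **(a)** If $q<-Q$ and $c\ge3.9$ at some point, both inequalities hold all the way back to $\Sigma$, since $v$ increases backwards. So an orbit starting with $q\ge0$ has $q\ge-Q$ wherever $c\ge3.9$.
- **(b)** An orbit meeting $H$ with $c\ge3.9$ and $q\ge-Q$ has $\cos\theta=-q/Z\le0.675/2.6365<\cos\theta_1$. If $c=3.9$ there, it is high by (T).
- **(c)** An orbit starting with $q\ge0$ and $v\ge\frac52$ keeps $c>3.9$ in the quadrant. Indeed, where $q<0$ we have $q\ge-0.675$ and $p>2.5$, so $v$ drops by less than $0.43$.

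*Step 2: a symmetric orbit.* Consider the arc $q=0$ in $\Sigma$, parameterized by $v$. The point $v=v_*$ has $\theta=0$ and is low.

Let $v_1$ be the least $v\le\frac52$ whose orbit reaches $H$ within the slab with $c\ge3.9$. If there is none, let $v_1=\frac52$. The orbit of $v_1$ is high in each of the three possible cases.

- If it arrives with $c=3.9$, this follows from (a) and (b).
- If it arrives with $c>3.9$, minimality forces it to arrive on a face of the slab. By (b), that face is $\theta=\frac\pi2$.
- If there is no such $v$, then by (c) it leaves the slab before $H$. It cannot do so at $\theta=0$, where $q=-Z<-0.675$.

Orbits with $v<v_1$ either leave the slab in the quadrant or reach $D$. Lemma 10 gives a trapped point $z_*$ at which the arc crosses $W^s(L_4)$. Since $Sz_*=z_*$, its orbit comes from $L_5$.

*Step 3: the two manifolds do not coincide.* Let $\Gamma\subset\Sigma$ consist of the trapped points whose orbits first meet $H$ with $c\le3.9$. Then $z_*\in\Gamma\subset W^s(L_4)$ and $S\Gamma\subset W^u(L_5)$.

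The set $\Gamma\cap S\Gamma$ is compact. It is bounded by (c), since one of $z$ and $Sz$ has $q\ge0$. It stays away from $v=v_*$, because there the slab requires $q\ge0$ and the point $q=0$ is low. It is closed by (T).

No $z\in\Gamma\cap S\Gamma$ meets $H$ with $c=3.9$. Otherwise, by (a) and (b), its orbit has $q<-Q$ and $c\ge3.9$ throughout the quadrant. The orbit of $Sz$ starts at the same position with $q>0$, so it has $q\ge-Q$ wherever $c\ge3.9$. At any position shared by the two orbits, the second therefore has the larger slope $dv/du$. It stays strictly above the first and meets $H$ with $c>3.9$, contradicting $Sz\in\Gamma$.

Hence, near each point of $\Gamma\cap S\Gamma$, both $\Gamma$ and $S\Gamma$ are analytic curves without endpoints, given by the function $f$ of Lemma 10. By analyticity, the points near which the two curves coincide form a compact one-dimensional manifold without boundary.

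Suppose this manifold is nonempty. Its orbits form an open and closed subset of the circle of orbits in the stable manifold of $O$, so they fill that circle. Then the last point with $|u|=\frac\pi2$ on every such orbit lies in $\Sigma$. This is false for the orbit of Proposition 11. So $\Gamma$ and $S\Gamma$ do not coincide near $z_*$.

*Step 4: they cross.* Suppose first that $\Gamma$ is a graph $q=g(v)$ near $z_*$. Then $g$ changes sign by Step 2, and $S\Gamma$ is the graph of $-g$.

Otherwise $\Gamma$ is a graph $v=g(q)$, and $S\Gamma$ is the graph $v=g(-q)$. The difference $g(q)-g(-q)$ is odd and analytic, and is not identically zero by Step 3.

In both cases $S\Gamma$ crosses $\Gamma$ at $z_*$. ∎

## 6. Proof of Theorem 1

For equal masses there is a second time reversing symmetry, $R(x,\dot x,y,\dot y)=(-x,\dot x,y,-\dot y)$. It fixes $L_4$ and $L_5$ and exchanges the primaries.

By Propositions 11 and 12, $E_1$ and $W^u(L_5)$ cross $W^s(L_4)$. Applying $SR$ and $S$, we find that

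- $E_2$ and $W^u(L_4)$ cross $W^s(L_5)$;
- $K_1$ and $W^s(L_4)$ cross $W^u(L_5)$.

Lemma 8 at $L_5$ shows that $E_2$ and $W^u(L_4)$ meet $W^s(L_4)$ transversally. So all four of $W^u(L_4)$, $W^u(L_5)$, $E_1$, $E_2$ cross $W^s(L_4)$. By $R$, all four of $W^s(L_4)$, $W^s(L_5)$, $K_1$, $K_2$ cross $W^u(L_4)$.

Lemma 8 at $L_4$ now gives all sixteen statements. The resulting orbits closely follow orbits with no intermediate collision, so they have none either. ∎

## Appendix A. Proof of Lemma 9

Write $V=V_1(u)+V_2(v)$ and $\tau=\cos u$. Since $|Y|\ge0.829|\sin u|$, we have $V_1\ge0.829(1-\tau)$. So $\tau\ge0.107+V_2/0.829$ on $D$. Also $Y_u\ge0.75\tau$, and $Y_u\ge0.788\tau$ when $\tau\ge0.55$.

*Bounds for $V_2$.* For $c\ge2$ and $v>0$,

$$\frac{dV_2}{dc}=\tfrac14(c-2)\,m(c),\qquad m=\sqrt{\frac{c^2+4c}{c^2-1}} .$$

Here $m\le1+2/c$, and $m\ge1.44$ for $c\le4.1$. Hence

$$V_2\big|_{c=3.9}\le\frac{3.9^2-4}{8}-\log1.95<0.74,\qquad V_2\ge0.18(c-2)^2\quad(2\le c\le4.1).$$

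For $1\le c\le2$ we have $c+1.2\le\sqrt{c^2+4c}\le c+1.5$. Integrating in $v$ gives $0.53<V_2(0)<0.61$. Since $|Z|<0.56$ for $|v|\le v_*$, we get $V_2(-0.21)<0.74$. So $D$ contains the stated segment.

*Points of $D$ with $v\ge0$.* By (4) it suffices to show that $b_2<29Y_u-15\tau^2$. Put $d=\max(c-2,0)$. Then $d\le2.03$ and $\tau\ge0.107+0.217d^2$, so

$$b_2\le7.63\qquad\text{and}\qquad b_2\le2+2.5d^2\le0.77+11.53\tau .$$

It remains to note that

$$21.75\tau-15\tau^2>0.77+11.53\tau\ \text{ on }[0.107,\,0.55],\qquad 22.85\tau-15\tau^2>7.63\ \text{ on }[0.55,\,1].$$

By concavity, these need only be checked at the endpoints.

*Points of $D$ with $v<0$.* Here $V_1+V_2-V_2(0)\le0.21$, and $|Z|\ge0.52$ for $|v|\le\frac12$. So $\tau\ge0.74$ and $|v|\le0.41$. Then

$$\tfrac{29}{30}Y_u-b_1\ge\tau(0.76-0.5\tau)\ge0.26>0.22>b_2+|Z_v|.\qquad∎$$

## Appendix B. The two facts used in Section 4

For $|v|\le\frac14$ we have

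$$0.3\le Z^2\le\tfrac5{16},\qquad b_2\le0.52v^2,\qquad \tfrac18|v|\le|ZZ_v|\le0.14|v|,$$

and $ZZ_v$ has the sign of $-v$.

For the orbit $\lambda=-\frac15$, put $e=q-A+\frac15$. By (5),

$$0\le \frac{de}{da}\le0.52v^2+\frac{0.14|v|}{P}\quad(-\tfrac14\le v\le0),\qquad \frac{de}{da}\le0\quad(0\le v\le\tfrac15).$$

*The range $0\le a\le\frac\pi2$.* Divide it at $a_k=k\pi/10$. On the $k$th step we bound $P\ge P_k$, $v\ge-d_k$ and $e\le e_k$, and at its end $v\le \bar v_k$. Starting from $d_0=e_0=\bar v_0=0$, the rules are:

- $P_k$ comes from $P^2\ge Y(a_k)^2+0.3-q^2$, where $\min(0,A-\frac15)\le q\le A-\frac15+e_k$.
- $d_k\ge d_{k-1}+P_k^{-1}\int(\frac15-A)_+$.
- $e_k\ge e_{k-1}+\frac\pi{10}(0.52d_k^2+0.14d_k/P_k)$.
- $\bar v_k\ge\bar v_{k-1}+P_k^{-1}\int(A-\frac15+e_k)_+-\int(A-\frac15+e_k)_-$, using $P\le1$.

The integrals are over the $k$th step, and $A$ has primitive $\frac18(a^2-\sin^2a)$.

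| $k$ | $Y(a_k)^2\ge$ | $\int(A-\frac15)$ | $P_k$ | $d_k$ | $e_k$ | $\bar v_k$ |
|---|---|---|---|---|---|---|
| 1 | 0.627 | −0.0624 | 0.94 | 0.067 | 0.004 | −0.061 |
| 2 | 0.464 | −0.0571 | 0.85 | 0.135 | 0.014 | −0.113 |
| 3 | 0.251 | −0.0398 | 0.72 | 0.191 | 0.032 | −0.142 |
| 4 | 0.071 | −0.0077 | 0.60 | 0.207 | 0.055 | −0.123 |
| 5 | 0 | 0.0363 | 0.47 | 0.207 | 0.082 | 0.010 |

In step 4, $\int(\frac15-A)_+<0.0096$ and $\int(A-0.145)_+<0.011$. Each row satisfies the rules strictly, so by continuity no bound can be the first to fail.

The bounds $d_k$ use $P_k$ only where $q<0$ and $v\le0$, and there $P_k$ follows from (6) alone. So they hold for every $\lambda\ge-\frac15$. At such points also $|q|/P\le0.2/0.6$. This proves fact 1.

*The orbit $\lambda=-\frac15$ beyond $u=0$.* We may assume it has not left the slab through $\theta=\frac\pi2$. It does not reach $\theta=0$ before $u=0$, since that would require $q=|Z|$, whereas $q<0.28$.

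At $u=0$ we have $v\le0.01$ and $e\le0.082$. If $v<0$ there, then $v$ has been negative throughout. So $q\ge0.19$, and since $P\le0.62$ on step 5, also $v\ge-0.207+0.036/0.62>-0.15$.

For $u<0$ and $v<v_*$, equation (2) reads

$$P=|Z|\sin\theta-|Y|\cos\theta\le|Z|,\qquad q=|Z|\cos\theta+|Y|\sin\theta>0. \tag{7}$$

While $v<0$ we have $q\ge0.19$, so $de/dv=(b_2P+ZZ_v)/q\le|v|$. Thus $e$ gains less than $\frac12(0.15)^2=0.01125$. Once $v\ge0$, equations (4), (5) and (7) give $de/da\le0$.

Put $\ell=-u$. For $0\le\ell\le\frac12$ we obtain

$$q\le0.286+\tfrac \ell4+\tfrac18\sin2\ell\le0.286+\tfrac \ell2,\qquad |Y|\ge0.82\,\ell .$$

Hence $q^2-Y^2\le0.131$. As long as $v\le0.6$, we have $Z^2\ge0.254$ and so $P\ge0.35$. In particular $\theta\neq0$, by (7). Moreover

$$v\le0.01+\frac1{0.35}\int_0^{1/2}\Big(0.286+\frac \ell2\Big)d\ell<0.6 .$$

So the orbit reaches $\ell=\frac12$, over $D$, with $q<0.517$, $|Z|\ge0.504$ and $|Y|\ge0.411$.

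At a fixed position, (7) shows that $P$ increases with $\theta$ and that $\partial q/\partial\theta=-P$. Since $P>0$, the inequality $\theta\le\theta_1$ would give

$$q\ge0.504\cos\theta_1+0.411\sin\theta_1>0.526,$$

a contradiction. Therefore $\theta>\theta_1$, and the orbit is high by (T). This proves fact 2. ∎
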